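\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tM}{\tilde{M}}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Lower Bound on the Maximal Probability that
$k$-wise Independent Bits are All $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(n,k,p)$ be the largest possible probability that $n$ bits are all $1$,
given that they are $k$-wise independent with mean $p$. For even $k$,
Benjamini, Gurel-Gurevich and Peled bounded it from above by an explicit
quantity $\tM(n,k,p)$. Peled, Yadin and Yehudayoff proved that this bound is
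tight up to factors of lower order when $k$ is at most a small multiple of
$np(1-p)$. We give a short, self-contained proof of their theorem. The proof
also removes the lower order factors: it shows that
$M/\tM=1-O\big(k/(np(1-p))\big)$.

The optimal polynomial of the dual linear program has the form $R(x)R(x+1)$. We
compare its expectation with those of $R(x)^2$ and $R(x+1)^2$, using the fact
that the total influence of a function on the discrete cube is at most its
degree times its second moment.
\end{abstract}

\section{Introduction}

Random bits are \emph{$k$-wise independent} if any $k$ of them are independent.
Suppose that $n$ such bits are given, each equal to $1$ with probability $p$,
and let $M(n,k,p)$ denote the maximum, over all their possible joint
distributions, of the probability that they are all $1$. Throughout, $0<p<1$
and $q=1-p$.

This quantity arises in several ways. It is the best bound of Bonferroni type
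for the intersection of $n$ events that are $k$-wise independent and equally
likely \cite{P88}. It measures how badly a conjunction can behave when truly
random bits are replaced by $k$-wise independent ones, as is done in
derandomization. And when $1/p$ is a prime power, every linear code of length
$n$ and distance greater than $k$ over the field of that size gives a lower
bound for it. See \cite{PYY} for a discussion of these connections.

Benjamini, Gurel-Gurevich and Peled \cite{BGGP} used the classical moment
problem to show that, for even $k$,
\begin{equation}\label{eq:upper}
M(n,k,p)\le \tM(n,k,p):=\frac{p^n}{\P(\Bin(n,q)\le k/2)}
=\Bigg(\sum_{j=0}^{k/2}\binom{n}{j}\Big(\frac qp\Big)^{j}\Bigg)^{-1}.
\end{equation}
Odd $k$ needs no separate treatment, since then $M(n,k,p)=pM(n-1,k-1,p)$ (see
\cite[Appendix]{PYY}). From now on $k\ge2$ is even.

Peled, Yadin and Yehudayoff \cite[Theorem 1.1]{PYY} proved that
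\eqref{eq:upper} is nearly tight. Their theorem states that there are constants
$c_1,c_2,c_3>0$ such that, with $N=npq-1$ and
$V(a)=\exp\big(\sqrt{\log a\,\log\log a}\big)$,
\begin{equation}\label{eq:PYY}
M(n,k,p)\ge\frac{c_3}{k}\exp\Big(-c_2\frac{k}{V(N/k)}\Big)\tM(n,k,p)
\qquad\text{whenever } k\le c_1N.
\end{equation}
They also asked for the true size of the ratio $M/\tM$. The purpose of this
paper is to give a short proof of \eqref{eq:PYY}, in a form that answers this
question up to a factor $1+O(k/N)$.

\subsection{Results}

\begin{theorem}\label{thm:main}
Let $n\in\N$, $0<p<1$, and let $k\ge 2$ be even with $k<2(n+1)\min\{p,q\}$.
Then
\[
M(n,k,p)\ge
\sqrt{\Big(1-\frac{k}{2(n+1)p}\Big)\Big(1-\frac{k}{2(n+1)q}\Big)}\;\tM(n,k,p).
\]
\end{theorem}

For unbiased bits this says that $M\ge\big(1-\frac{k}{n+1}\big)\tM$ for every
even $k\le n$. For general $p$ the following consequences are easier to read.

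\begin{corollary}\label{cor:main}
Let $n\in\N$, $0<p<1$, and let $k\ge2$ be even. Put
$\lambda=\frac{k}{2(n+1)pq}$ and $N=npq-1$.
\begin{enumerate}
\item If $\lambda<1$, then $M(n,k,p)\ge\sqrt{1-\lambda}\;\tM(n,k,p)$.
\item If $k\le N$, then $M(n,k,p)\ge\tM(n,k,p)/\sqrt2$. In particular,
\eqref{eq:PYY} holds with $c_1=1/3$, $c_3=1$ and any $c_2>0$.
\item If $\lambda<1$, then
\[
(1-\lambda)^{3/2}\binom{n}{k/2}^{-1}\Big(\frac pq\Big)^{k/2}\le M(n,k,p)
\le\binom{n}{k/2}^{-1}\Big(\frac pq\Big)^{k/2}.
\]
\end{enumerate}
\end{corollary}

Thus $M(n,k,p)$ is determined up to a factor $1+o(1)$ whenever $k=o(npq)$. By
comparison, \eqref{eq:PYY} loses a factor of order at least $k$, and a factor
exponential in $k$ when $k$ is proportional to $N$.

We know of no proof of \eqref{eq:PYY} other than the original one. Later work
on $M(n,k,p)$ has concerned exact values: Berend, Ernst, Kontorovich and Kumar
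\cite{BEKK} found formulas for $p$ near $0$ and near $1$, and Hermann \cite{H26}
proved a reflection symmetry of the optimal supports. For the related problem
of constructing $k$-wise independent unbiased bits whose sum has heavy tails,
see Bun and Steinke \cite{BS} and Derksen, Ivanov, Lee and Viola \cite{DILV}.

The proof starts in the same way as that of \cite{PYY}. By duality, $M(n,k,p)$
is the binomial expectation of a polynomial $P$ with $P(n)=1$, and by a theorem
of Pr\'ekopa \cite{P88} the roots of $P$ may be taken to be pairs of
consecutive integers. The idea of comparing $P$ with a square, obtained by
merging each pair into a double root, is due to \cite{PYY}. (The opposite move
is used in coding theory to refine Levenshtein's bounds \cite{BDS}.) In
\cite{PYY} the two expectations are compared term by term. The terms at which
$P$ vanishes are the difficult ones, and they are handled with discrete
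Chebyshev polynomials, a search over many scales for an interval with few roots,
and local estimates for the binomial distribution.

Our proof needs none of these. Paired roots mean that $P(x)=R(x)R(x+1)$ for a
polynomial $R$ of degree $k/2$, and so
\begin{equation}\label{eq:polar}
2P(x)=R(x)^2+R(x+1)^2-\big(R(x+1)-R(x)\big)^2 .
\end{equation}
The first two terms on the right are squares, to which the argument behind
\eqref{eq:upper} applies. The expectation of the last term is, up to
normalization, the influence of one bit on the function
$R(y_1+\dots+y_{n+1})$. It is small because this function has low degree and
all $n+1$ bits have the same influence. The bound on total influence that we
use is standard \cite[Section 8.4]{OD}, and is a discrete relative of the $L^2$
Markov--Bernstein inequalities surveyed in \cite{AM}. Our contribution is to
combine it with \eqref{eq:polar}.

\paragraph{Outline}
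Sections~\ref{sec:dual} and~\ref{sec:relaxed} contain two known lemmas, with
their proofs. Section~\ref{sec:main} states an inequality for polynomials and
deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from it, and
Section~\ref{sec:shift} proves the inequality. Linear programming duality is the
only result used without proof. Section~\ref{sec:open} lists some questions. The
appendix, which is not needed for the proof, shows that for $p<1/2$ the range of
$k$ in Theorem~\ref{thm:main} is asymptotically best possible.

In what follows $d=k/2$ and $X\sim\Bin(n,p)$, all polynomials are real, and we
write $M$ and $\tM$ for $M(n,k,p)$ and $\tM(n,k,p)$.

\section{The linear program and its dual}\label{sec:dual}

The following lemma combines the duality used in \cite{BGGP,PYY} with
Pr\'ekopa's description of the optimal polynomial \cite[Theorem 9]{P88}.

\begin{lemma}\label{lem:dual}
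If $k=2d\le n$, then there is a polynomial $R$ of degree $d$ such that
\[
R(n)R(n+1)=1\qquad\text{and}\qquad M=\E\big[R(X)R(X+1)\big].
\]
\end{lemma}

\begin{proof}
The number $S$ of ones among $n$ bits that are $k$-wise independent with mean
$p$ satisfies
\begin{equation}\label{eq:moments}
\E\binom Sj=\binom nj p^j=\E\binom Xj\qquad(0\le j\le k).
\end{equation}
Conversely, let $S$ take values in $\{0,\dots,n\}$ and satisfy
\eqref{eq:moments}, and place ones on a uniformly random set of $S$ coordinates.
Any $j\le k$ given bits are then all $1$ with probability
$\E\binom Sj/\binom nj=p^j$, so the bits are $k$-wise independent with mean $p$.
Hence $M$ is the maximum of $\P(S=n)$ subject to \eqref{eq:moments}. This is a
feasible and bounded linear program in the distribution of $S$, and duality
gives
\[
M=\min\big\{\E P(X)\ :\ \deg P\le k,\ \ P(0),\dots,P(n-1)\ge0,\ \ P(n)\ge1\big\}.
\]

The admissible $P$ form a polyhedron in a space of dimension $k+1$. It contains
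no line, because a polynomial of degree at most $k\le n$ is determined by its
values at $0,\dots,n$. So the minimum is attained at a vertex $P$, where at
least $k+1$ of the constraints are tight. Since $P\ne0$ has at most $k$ roots,
we must have $P(n)=1$ and
\[
P(x)=c\prod_{i=1}^k(x-z_i),\qquad\text{with integers } 0\le z_1<\dots<z_k<n
\text{ and } c>0.
\]
As $k$ is even, $P$ is negative on each interval $(z_{2i-1},z_{2i})$. These
intervals therefore contain no integers, that is, $z_{2i-1}=z_{2i}-1$. Thus
$P(x)=R(x)R(x+1)$ for $R(x)=\sqrt c\,\prod_{i=1}^d(x-z_{2i})$.
\end{proof}

\section{The bound for squares}\label{sec:relaxed}

Let $Y=(Y_1,\dots,Y_m)$ consist of independent bits with mean $p$. The functions
\[
\chi_T(y)=\prod_{i\in T}\frac{y_i-p}{\sqrt{pq}},\qquad T\subseteq\{1,\dots,m\},
\]
are orthonormal with respect to the law of $Y$. If $R$ is a polynomial of degree
at most $d$, then $R(y_1+\dots+y_m)$ agrees on $\{0,1\}^m$ with a multilinear
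polynomial of degree at most $d$. Hence there are real numbers $r_T$ such that,
on $\{0,1\}^m$,
\begin{equation}\label{eq:fourier}
R(y_1+\dots+y_m)=\sum_{|T|\le d}r_T\chi_T(y),\qquad\text{and}\qquad
\E R(Y_1+\dots+Y_m)^2=\sum_{|T|\le d} r_T^2 .
\end{equation}
We use this expansion twice, with $m=n$ here and with $m=n+1$ in
Section~\ref{sec:shift}. The first use is the classical computation that
underlies \eqref{eq:upper}; in \cite{BGGP,PYY} it is written in terms of
Krawtchouk polynomials.

\begin{lemma}\label{lem:square}
Every polynomial $R$ of degree at most $d$ satisfies
$\E R(X)^2\ge\tM\cdot R(n)^2$.
\end{lemma}

\begin{proof}
Take $m=n$ and $y=(1,\dots,1)$ in \eqref{eq:fourier}, so that
$\chi_T(y)=(q/p)^{|T|/2}$. By Cauchy--Schwarz,
\[
R(n)^2\le\sum_{|T|\le d}r_T^2\cdot\sum_{|T|\le d}\Big(\frac qp\Big)^{|T|}
=\frac{\E R(X)^2}{\tM}.\qedhere
\]
\end{proof}

The upper bound \eqref{eq:upper} comes from the case of equality. Indeed, let
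$F=\sum_{|T|\le d}(q/p)^{|T|/2}\chi_T$. Since $F^2$ has degree at most $k$, its
expectation is $1/\tM$ under every $k$-wise independent distribution with mean
$p$. As $F(1,\dots,1)^2=1/\tM^2$, the point $(1,\dots,1)$ has probability at
most $\tM$.

\section{Proof of the main theorem}\label{sec:main}

Put
\[
\alpha=1-\frac{d}{(n+1)p}\qquad\text{and}\qquad\beta=1-\frac{d}{(n+1)q}.
\]
The following inequality, proved in Section~\ref{sec:shift}, links the two
lemmas.

\begin{theorem}\label{thm:shift}
Every polynomial $R$ of degree at most $d$ satisfies
\[
2\,\E\big[R(X)R(X+1)\big]\ge\alpha\,\E R(X)^2+\beta\,\E R(X+1)^2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis says that $\alpha,\beta>0$, and it implies that $k\le n$. Let $R$
be given by Lemma~\ref{lem:dual}. Apply Theorem~\ref{thm:shift}, then
Lemma~\ref{lem:square} to both $R(x)$ and $R(x+1)$, and then the inequality of
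arithmetic and geometric means:
\begin{align*}
2M&\ge\alpha\,\E R(X)^2+\beta\,\E R(X+1)^2\\
&\ge\tM\big(\alpha R(n)^2+\beta R(n+1)^2\big)\\
&\ge2\sqrt{\alpha\beta}\,\tM\, R(n)R(n+1)=2\sqrt{\alpha\beta}\,\tM.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $\alpha=1-\lambda q$ and $\beta=1-\lambda p$. If $\lambda<1$, then both
are positive and $\alpha\beta=1-\lambda+\lambda^2pq\ge1-\lambda$, which gives
the first part.

If $k\le N$, then $\lambda<1/2$, so $M\ge\tM/\sqrt2$. If moreover $k\le N/3$,
then $V(N/k)$ is defined and positive, and with $c_3=1$ the coefficient of $\tM$
in \eqref{eq:PYY} is at most $1/k\le1/2$. This gives the second part.

For the third part, let $t_j=\binom nj(q/p)^j$. For $1\le j\le d$,
\[
\frac{t_{j-1}}{t_j}=\frac{jp}{(n+1-j)q}\le\frac{dp}{(n+1-d)q}
=\frac{\lambda p^2}{1-\lambda pq}\le\lambda .
\]
Hence $t_d\le1/\tM\le t_d/(1-\lambda)$, and it remains to apply the first part
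and \eqref{eq:upper}.
\end{proof}

\section{Shifting a Polynomial by One}\label{sec:shift}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Take $m=n+1$ in \eqref{eq:fourier}. Fix $i$, and subtract the expansion at
$y_i=0$ from the expansion at $y_i=1$. With $X_i=\sum_{j\ne i}Y_j$, this gives
\[
R(X_i+1)-R(X_i)=\frac1{\sqrt{pq}}\sum_{T\ni i}r_T\,\chi_{T\setminus\{i\}}(Y).
\]
Since $X_i\sim\Bin(n,p)$, orthonormality yields
\[
pq\,\E\big(R(X+1)-R(X)\big)^2=\sum_{T\ni i}r_T^2 .
\]
Now sum over the $n+1$ values of $i$. Each set $T$ is counted $|T|\le d$ times,
so
\begin{align*}
(n+1)pq\,\E\big(R(X+1)-R(X)\big)^2&\le d\,\E R(Y_1+\dots+Y_{n+1})^2\\
&=d\big(q\,\E R(X)^2+p\,\E R(X+1)^2\big),
\end{align*}
where the equality follows by conditioning on $Y_{n+1}$. Dividing by $(n+1)pq$,
we obtain
\[
\E\big(R(X+1)-R(X)\big)^2\le(1-\alpha)\,\E R(X)^2+(1-\beta)\,\E R(X+1)^2 .
\]
Expanding the square on the left gives the theorem.
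\end{proof}

This also sharpens the theorem on polynomials in \cite[Section 4]{PYY}, which
compares $f(x)=\prod_{i=1}^d(x-a_i)(x-a_i-1)$ with $g(x)=\prod_{i=1}^d(x-a_i)^2$
for integers $a_i$. If $k\le N$, then $\alpha,\beta\ge1/2$, and taking
$R(x)=\prod_{i=1}^d(x-a_i-1)$ shows that $\E g(X)\le4\,\E f(X)$, for arbitrary
real $a_i$.

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item Corollary~\ref{cor:main} gives $1-M/\tM=O(\lambda)$. When $k\to\infty$ and
$\lambda\to0$, does $(1-M/\tM)/\lambda$ have a limit?
\item For $p\ge1/2$, is $M/\tM$ bounded below by an absolute constant for all
even $k\le n$? For $p=1/2$, Theorem~\ref{thm:main} gives only
$1-\frac{k}{n+1}$.
\item The proof, like that of \cite{PYY}, goes through the dual program. Is
there an explicit family of distributions that attains $(1-o(1))\tM$ throughout
the range $k=o(npq)$?
\end{enumerate}

\section{Appendix}

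For fixed $p<1/2$ and $k\sim2\delta n$, Theorem~\ref{thm:main} keeps $M/\tM$
bounded away from zero when $\delta<p$. This fails as soon as $\delta$ exceeds
$p$.

\begin{claim}
Fix $0<p<\delta<1/2$, and let $k=2\lfloor\delta n\rfloor$. There is $c>0$ such
that $M(n,k,p)\le e^{-cn}\tM(n,k,p)$ for all large $n$.
\end{claim}

\begin{proof}
Let $0<t<d$. Conditioned on the first $2t$ bits being $1$, the remaining bits
are $(k-2t)$-wise independent with mean $p$. Hence, by \eqref{eq:upper},
\[
M(n,k,p)\le p^{2t}\tM(n-2t,k-2t,p)
\le p^{2t}\binom{n-2t}{d-t}^{-1}\Big(\frac pq\Big)^{d-t}.
\]
Since $d\le n/2$ and $q>p$, the last term of the sum in \eqref{eq:upper} is the
largest, so $1/\tM(n,k,p)\le(d+1)\binom nd(q/p)^d$. Therefore
\[
\frac{M(n,k,p)}{\tM(n,k,p)}\le(d+1)(pq)^t\binom nd\binom{n-2t}{d-t}^{-1}
\le(d+1)\Big(\frac{pq\,n^2}{(d-t)(n-d-t)}\Big)^t .
\]
As $\delta(1-\delta)>pq$, we may fix $\sigma\in(0,\delta)$ with
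$(\delta-\sigma)(1-\delta-\sigma)>pq$. Taking $t=\lfloor\sigma n\rfloor$ proves
the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R.~P. Agarwal and G.~V. Milovanovi\'c,
Extremal problems, inequalities, and classical orthogonal polynomials,
\emph{Appl. Math. Comput.} 128 (2002), 151--166.

\bibitem{BGGP} I. Benjamini, O. Gurel-Gurevich and R. Peled,
On $k$-wise independent distributions and Boolean functions,
arXiv:1201.3261.

\bibitem{BEKK} D. Berend, P.~A. Ernst, A. Kontorovich and R. Kumar,
Exact expressions for the maximal probability that all $k$-wise independent bits
are 1, \emph{J. Theoret. Probab.} 39 (2026), article 58. arXiv:2407.18688.

\bibitem{BDS} P. Boyvalenkov, D. Danev and M. Stoyanova,
Refinements of Levenshtein bounds in $q$-ary Hamming spaces,
arXiv:1801.01982.

\bibitem{BS} M. Bun and T. Steinke,
Weighted polynomial approximations: limits for learning and pseudorandomness,
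arXiv:1412.2457.

\bibitem{DILV} H. Derksen, P. Ivanov, C.~H. Lee and E. Viola,
Pseudorandomness, symmetry, smoothing: II,
arXiv:2407.12110.

\bibitem{H26} R. Hermann,
Reflection of optimal supports for $k$-wise independent bits,
arXiv:2609.25595.

\bibitem{OD} R. O'Donnell,
\emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{PYY} R. Peled, A. Yadin and A. Yehudayoff,
The maximal probability that $k$-wise independent bits are all 1,
\emph{Random Structures Algorithms} 38 (2011), 502--525. arXiv:0801.0059.

\bibitem{P88} A. Pr\'ekopa,
Boole--Bonferroni inequalities and linear programming,
\emph{Oper. Res.} 36 (1988), 145--162.

\end{thebibliography}

\end{document}
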